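# The Limits of Watching and Learning: Bayesian Profit Maximization from Revealed Preferences

Claude

*Autonomous unpublished manuscript*

## Abstract

A producer posts prices for $d$ goods, a consumer drawn from an unknown prior buys her favorite bundle, and the producer sees only the purchase. Roth, Ullman and Wu showed how to maximize profit in polynomially many rounds against a single consumer with a homogeneous valuation. They asked when this remains possible for a random consumer.

We determine the best achievable approximation ratio for *every* family of priors that is closed under linear consumption technologies. It equals the worst-case ratio of *markup pricing*, which charges a common multiple of marginal cost. One polynomial algorithm attains this ratio on all such families. Improving on it by any constant requires $\Omega(2^d/\sqrt d)$ observations, and is NP-hard even when the prior is known.

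It follows that near-optimal prices can be learned efficiently for all priors over a closed class of valuations if and only if the valuations are homogeneous of one common degree. We also give the exact threshold for valuations of bounded elasticity. Finally, under all the assumptions of Roth, Ullman and Wu, two consumer types already rule out every constant-factor approximation.

## 1 Introduction

Here are two problems faced by a producer who sells $d$ divisible goods.

1. **Pricing for a population.** In each round he posts a price vector $p$. A new consumer, whose concave valuation $v$ is drawn from an unknown prior, buys a bundle maximizing $v(x)-\langle p,x\rangle$. After polynomially many rounds he wants prices that nearly maximize expected profit.

2. **Pricing without homogeneity.** The same consumer returns in every round, but her valuation is not homogeneous. The producer knows only that multiplying her bundle by $s\ge1$ multiplies her value by a factor between $s^a$ and $s^b$.

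Roth, Ullman and Wu [RUW16] solved the case of one homogeneous consumer. The first problem is the open question with which their paper ends, and the second asks whether its most restrictive assumption is needed. A small example shows what is at stake.

**Example 1.** Let every good cost 1 per unit. A consumer with valuation $s\sqrt x$ buys $s^2/(4p^2)$ units, so the best price is $2$ whatever $s$ is. For valuation $sx^{2/3}$ the best price is $3/2$. If the population contains one kind of consumer, a single markup is optimal. If it contains both kinds and they buy different goods, the producer gains by marking up those goods differently.

In this example the gain is easy to find. We show that in general the *whole* gain over a single markup can be hidden from an efficient producer, without changing the kind of preferences that consumers have.

### 1.1 Our Results and Techniques

Following Lancaster [Lan66], a *consumption technology* is a list of linear activities that turn purchased goods into the things a consumer values, as recipes turn groceries into meals. A family of priors is *closed* if composing with a technology keeps a prior in the family. Concavity, homogeneity, elasticity bounds and bounds on the number of consumer types all define closed families.

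The *markup ratio* $\rho(\mathcal F)$ is the worst-case fraction of optimal profit, over priors in $\mathcal F$ and linear costs, earned by the best prices proportional to cost.

**Main Theorem (informal).** *For every closed family $\mathcal F$, the best approximation ratio achievable with polynomially many observations is exactly $\rho(\mathcal F)$. For every constant $\varepsilon>0$, reaching $\rho(\mathcal F)+\varepsilon$ takes $\Omega(2^d/\sqrt d)$ observations, and is NP-hard when the prior is given explicitly.*

This settles both problems above.

- For arbitrary priors over a closed class of valuations, the ratio is $1$ **if and only if** all the valuations are homogeneous of the same degree (Theorem 11).
- For elasticities in $[a,b]\subset(0,1)$, with one consumer or with an arbitrary prior, the ratio is exactly
$$\Big(\frac ba+b\ln\frac{b(1-a)}{a(1-b)}\Big)^{-1}$$
(Theorem 12). For $[a,b]=[1/2,3/4]$ this is about $0.43$.

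The lower bounds extend to concrete classes (Section 5). One version holds under every assumption of [RUW16], including differentiability and strong concavity. In that model one consumer type is tractable, but two types of degree $1/2$ with a quadratic cost admit no constant-factor approximation. The thresholds for homogeneous consumers are also NP-hard to beat when all valuations are CES.

The algorithm is simple. It searches over markups on a vector of shadow costs, and it updates that vector by gradient steps.

The lower bound comes from a construction that we call a *lock*. Given any market, we make each good obtainable through public recipes, which cost the same for all goods, and through private recipes, which can be priced good by good. Consumers use private recipes only when the prices of some auxiliary goods reveal a secret. Until then, every price vector acts as a uniform markup, and purchases are the same as if no private recipes existed.

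The results have three limits. The algorithm assumes that the producer knows his own cost function. When the cost of total output is nonlinear, it outputs a lottery over price vectors. Families that are not closed, such as separable valuations, are not classified.

### 1.2 Related Work

The closest works are two sequels to [RUW16], both of which also take the cost as known. Roth, Slivkins, Ullman and Wu [RSUW17] handle random consumers, but maximize welfare. Ji, Mehta and Telgarsky [JMT18] give faster welfare algorithms, note that homogeneity reduces profit to welfare, and maximize profit when valuations and costs are separable. Their lower bound is $\Omega(d/\varepsilon)$ queries.

Exponential lower bounds are known for related problems, including combinatorial assortment optimization [ILMST17] and contract learning [ZBYWJJ23, ASZ26]. Item pricing for indivisible goods is known to be hard to approximate [CLN13]. These works do not give thresholds for the present problem.

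Pricing along a ray has been analyzed by Balcan, Blum and Mansour [BBM08] and by Gallego and Berbeglia [GB21]. The integral in Theorem 12 follows their method. Homothetic preferences are known to simplify multiproduct pricing [AV18], and the gap between uniform and discriminatory prices is studied in [MS06, BCW22]. Our contribution is to show that a gap of this kind is the exact limit of all efficient algorithms.

The form of the main theorem is modeled on the results of Raghavendra [Rag08] and Vondrák [Von13], which turn any gap instance into a hard instance. Hiding a random set is a standard device in oracle lower bounds. Our algorithm combines a price grid, as in [KL03], with the online dual method of [AD15], which [JMT18] also use.

## 2 Preliminaries

We write $\mathbf 1$ for the all-ones vector, $\mathbf 1_S$ for the indicator vector of $S$, and $\mathbf e_j$ for the $j$-th unit vector. Vector inequalities are coordinatewise, and $\Pi_{\mathcal W}$ is Euclidean projection onto $\mathcal W$. We use two known results.

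**Theorem 1** ([Zin03]). *Let $\mathcal W$ be a compact convex set of diameter at most $D$, and let $\|g^s\|_2\le G$ for $s=1,\dots,J$. If $w^1\in\mathcal W$ and $w^{s+1}=\Pi_{\mathcal W}\big[w^s+\frac{D}{G\sqrt J}g^s\big]$, then $\sum_s\langle w-w^s,g^s\rangle\le DG\sqrt J$ for all $w\in\mathcal W$.*

**Theorem 2** ([FGRW12, Theorem 1.1]). *Fix $\tau>0$. Given labeled examples in $\{0,1\}^n$ such that some conjunction of literals agrees with a $1-\tau$ fraction of them, it is NP-hard to find a halfspace that agrees with a $1/2+\tau$ fraction.*

Theorem 2 is used only for CES valuations.

## 3 Bayesian Profit Maximization From Revealed Preferences

### 3.1 The Model and Problem Setup

A *valuation* is a continuous, concave, non-decreasing function $v:\mathbb R_+^d\to\mathbb R_+$ such that $v(x)=o(\|x\|_1)$ at infinity and $v(x)=O(\|x\|_1^\beta)$ near the origin for some $\beta\in(0,1]$. Every valuation is therefore *$(B,\beta)$-bounded* for some $B\ge1$, meaning that
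$$v(x)\le B\min\{1,\|x\|_1\}^\beta+\|x\|_1/2\qquad\text{for all }x.\tag{1}$$
A *prior* $\mathcal D$ is a finitely supported distribution over valuations on the same goods. None of our bounds depends on the size of its support.

In each round the producer posts $p>0$ and a fresh $v\sim\mathcal D$ is drawn. He observes a *demanded* bundle
$$x_v(p)\in\arg\max_{x\ge0}\ v(x)-\langle p,x\rangle,$$
with ties broken by an arbitrary fixed rule. Given unit costs $w>0$, his expected profit is $\pi_w(p)=\mathbb E\langle p-w,x_v(p)\rangle$. Define
$$\mathrm{OPT}(\mathcal D,w)=\sup_{p>0}\pi_w(p),\qquad \mathrm{MU}(\mathcal D,w)=\sup_{t\ge1}\pi_w(tw).$$

**Lemma 3.** *If $v$ demands $x$ at $p$ and $x'$ at $p'$, then $\langle p'-p,x'-x\rangle\le0$. Moreover, $\mathrm{OPT}$ and $\mathrm{MU}$ do not depend on tie-breaking.*

*Proof.* Adding the two optimality inequalities gives the first claim. For $p'=(1-\varepsilon)p+\varepsilon w$ it gives $\langle p'-w,x'\rangle\ge(1-\varepsilon)\langle p-w,x\rangle$. So the worst tie-breaking at $p'$ is almost as good as the best at $p$. If $p$ is a markup on $w$, so is $p'$. ∎

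Our algorithm also handles a convex cost $c$ of total output. In that case a lottery over price vectors earns $\mathbb E\langle p,x_v(p)\rangle-c(\mathbb E\,x_v(p))$ per round, with expectations over both $p$ and $v$. Let $\mathrm{OPT}(\mathcal D,c)$ be the supremum over lotteries. For linear $c$ this agrees with the definition above. Nonlinear costs charged separately for each consumer are treated in Section 5.

**Assumption 3.1.** The cost $c$ is known and convex, satisfies $c(0)=0$, and has a subgradient in $\mathcal W=[1,\lambda]^d$ at every point.

**Definition 4.** A *technology* is a pair of non-negative matrices $(A,U)$ with the same number of columns, where $U$ has no zero column. Each column is an *activity*, which consumes its column of $U$ and yields its column of $A$. The technology turns a valuation $v$ into the valuation
$$v^{A,U}(x)=\max\{v(Az):z\ge0,\ Uz\le x\}.$$
A family $\mathcal F$ of priors, over any numbers of goods, is *closed* if applying one technology to all valuations of a prior in $\mathcal F$ always gives a prior in $\mathcal F$. Its *markup ratio* is
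$$\rho(\mathcal F)=\inf\Big\{\frac{\mathrm{MU}(\mathcal D,w)}{\mathrm{OPT}(\mathcal D,w)}:\ \mathcal D\in\mathcal F,\ w>0,\ \mathrm{OPT}(\mathcal D,w)>0\Big\}.$$

We always assume that some valuation occurring in $\mathcal F$ is nonzero, so this set is not empty.

### 3.2 An Overview of the Proof

An algorithm *efficiently achieves ratio $r$* on $\mathcal F$ if it does the following for every $\alpha\in(0,1)$, every $(B,\beta)$-bounded prior in $\mathcal F$, and every cost satisfying Assumption 3.1. It makes $\mathrm{poly}(d,\lambda,B,1/\beta,1/\alpha)$ observations and outputs a lottery with expected profit at least $r\cdot\mathrm{OPT}-\alpha$.

**Theorem 5 (Main Theorem).** *Let $\mathcal F$ be a closed family.*

1. *The algorithm **LearnMarkup**, which does not depend on $\mathcal F$, efficiently achieves ratio $\rho(\mathcal F)$ with $\tilde O(d\lambda^2B^5/(\beta\alpha^5))$ observations. For linear costs it can output a single price vector.*

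2. *For every $\varepsilon>0$ there are constants $n,B,\beta$ and $\pi_1>0$ with the following property. For each $m$ there is a set of $(B,\beta)$-bounded priors in $\mathcal F$ on $d=2m+n+1$ goods, with cost $\|x\|_1$ and $\mathrm{OPT}\ge\pi_1$. Every randomized algorithm that makes $T$ observations has, on one of these priors, probability at most $(T+1)/\binom{2m}m$ of outputting prices that earn more than $(\rho(\mathcal F)+\varepsilon)\mathrm{OPT}$.*

3. *For every $\varepsilon>0$, finding prices that earn more than $(\rho(\mathcal F)+\varepsilon)\mathrm{OPT}$ is NP-hard. Here the input is a fixed prior of $\mathcal F$ composed with a technology described by linear inequalities.*

Part 2 also covers lotteries, by treating a draw from the lottery as the output. Taking $\alpha=\varepsilon\pi_1$ and letting $m\to\infty$ shows that no ratio above $\rho(\mathcal F)+2\varepsilon$ is efficiently achievable. So $\rho(\mathcal F)$ is the exact threshold.

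The proof has three steps. Section 3.3 reduces convex costs to a sequence of linear ones and proves part 1. Section 3.4 shows that attaching a lock to a market preserves its optimum, while confining any producer who cannot open the lock to markup profits. Section 3.5 builds one lock that is hard to learn and one that is hard to compute.

### 3.3 Learning Markups

Put $\gamma=2B$ and $X=\{x\ge0:\|x\|_1\le\gamma\}$. If $x$ is demanded at $p\ge\mathbf 1$, then $\|x\|_1\le\langle p,x\rangle\le v(x)\le B+\|x\|_1/2$. Hence
$$\|x\|_1\le\langle p,x\rangle\le\gamma.\tag{2}$$
Let $c^*(w)=\max_{z\in X}\langle w,z\rangle-c(z)$, which is non-negative.

> **Algorithm 1: LearnMarkup$(\alpha)$**
>
> Set $\varepsilon=\alpha/(6\gamma)$ and $w^1=\mathbf 1$. Let $\mathcal T$ consist of the powers of $1+\varepsilon$ in $[1,\gamma\varepsilon^{-1/\beta}]$. Set $N=\lceil\varepsilon^{-2}\ln(2|\mathcal T|)\rceil$ and $J=\lceil d\lambda^2/\varepsilon^2\rceil$.
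>
> For $s=1,\dots,J$:
> 1. For each $t\in\mathcal T$, post $tw^s$ for $N$ rounds and average $(t-1)\langle w^s,x\rangle$ over the purchases. Let $p^s=tw^s$ for the $t$ with the largest average.
> 2. Post $p^s$ once more and observe the purchase $\tilde x^s$.
> 3. Compute $z^s\in\arg\max_{z\in X}\langle w^s,z\rangle-c(z)$.
> 4. Set $w^{s+1}=\Pi_{\mathcal W}\big[w^s+\frac{\lambda\sqrt d}{2\gamma\sqrt J}(\tilde x^s-z^s)\big]$.
>
> Output the uniform lottery over $p^1,\dots,p^J$.

The only computation beyond arithmetic is the convex program in line 3.

**Lemma 6.** *For every $w\in\mathcal W$, $\max_{t\in\mathcal T}\pi_w(tw)\ge\mathrm{MU}(\mathcal D,w)-\varepsilon\gamma$.*

*Proof.* Suppose $1<t\le\gamma\varepsilon^{-1/\beta}$. Let $t'$ be the largest grid point strictly below $t$, so that $t-t'\le\varepsilon t$. If $v$ demands $x$ at $tw$ and $x'$ at $t'w$, then $\langle w,x'\rangle\ge\langle w,x\rangle$ by Lemma 3. By (2),
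$$(t'-1)\langle w,x'\rangle\ge(t-1)\langle w,x\rangle-\varepsilon\gamma.$$
If $t>\gamma\varepsilon^{-1/\beta}$, then (2) gives $\|x\|_1\le\varepsilon^{1/\beta}$. By (1) the payment is then at most $v(x)\le\varepsilon\gamma$, while the grid point $1$ earns $0$. ∎

**Lemma 7.** *For $\mathcal D\in\mathcal F$ and $w\in\mathcal W$, $\mathrm{MU}(\mathcal D,w)+c^*(w)\ge\rho(\mathcal F)\,\mathrm{OPT}(\mathcal D,c)$.*

*Proof.* Take a lottery with non-negative profit and expected bundle $\bar x$. Then $\|\bar x\|_1\le c(\bar x)\le\mathbb E\,v(x)\le B+\|\bar x\|_1/2$, so $\bar x\in X$. Its profit is
$$\mathbb E\langle p-w,x\rangle+\langle w,\bar x\rangle-c(\bar x)\le\mathrm{OPT}(\mathcal D,w)+c^*(w).$$
The right side is non-negative, so it bounds $\mathrm{OPT}(\mathcal D,c)$. Now multiply by $\rho(\mathcal F)\le1$ and use $c^*\ge0$. ∎

*Proof of Theorem 5, part 1.* Each average in line 1 has $N$ terms in $[0,\gamma]$. By Hoeffding's lemma, the expected largest estimation error in a phase is at most $\gamma\sqrt{\ln(2|\mathcal T|)/(2N)}\le\varepsilon\gamma$. With Lemma 6 this gives
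$$\mathbb E\,\pi_{w^s}(p^s)\ge\mathbb E\,\mathrm{MU}(\mathcal D,w^s)-3\varepsilon\gamma.\tag{3}$$
For a linear cost $w$, one phase with $w^1=w$ therefore suffices.

In general, let $x^s=\mathbb E_v\,x_v(p^s)$. Let $\bar x$ and $\bar z$ be the averages of the $x^s$ and the $z^s$, and let $\Delta=\frac1J\sum_s(x^s-\tilde x^s)$. The terms of $\Delta$ are martingale differences, so $\mathbb E\|\Delta\|_2\le\gamma/\sqrt J$.

Take a subgradient $w\in\mathcal W$ of $c$ at $\bar x$. Convexity and Theorem 1 give
$$c(\bar x)\le c(\bar z)+\langle w,\bar x-\bar z\rangle\le\frac1J\sum_s\big[c(z^s)+\langle w^s,\tilde x^s-z^s\rangle\big]+\frac{2\gamma\lambda\sqrt d}{\sqrt J}+\lambda\sqrt d\,\|\Delta\|_2 .$$
The output earns $\frac1J\sum_s\langle p^s,x^s\rangle-c(\bar x)$. In expectation this is at least
$$\frac1J\sum_s\mathbb E\big[\pi_{w^s}(p^s)+c^*(w^s)\big]-3\varepsilon\gamma.$$
By (3) and Lemma 7, that is at least $\rho(\mathcal F)\mathrm{OPT}(\mathcal D,c)-6\varepsilon\gamma$, and $6\varepsilon\gamma=\alpha$. The number of observations is $J(N|\mathcal T|+1)$. ∎

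### 3.4 Locking a Market

**Definition 8.** A *lock* $\mathcal L$ on $\ell$ goods consists of two finite nonempty sets $\mathcal R_0,\mathcal R_1\subset\mathbb R^\ell_+$ of *public* and *private recipes*, each of $\ell_1$-norm at most $1$. For $q\in\mathbb R_+^\ell$ let
$$\mathrm{pub}(q)=\min_{r\in\mathcal R_0}\langle q,r\rangle,\qquad\mathrm{priv}(q)=\min_{r\in\mathcal R_1}\langle q,r\rangle.$$
We say that $q$ *opens* the lock if $\mathrm{priv}(q)<\mathrm{pub}(q)$. It is a *key* if $\mathrm{priv}(q)=0<\mathrm{pub}(q)$.

Fix $\varepsilon>0$ and write $\rho=\rho(\mathcal F)$. Choose $\mathcal D\in\mathcal F$, on $n$ goods, and costs $w$ with $\mathrm{MU}(\mathcal D,w)<(\rho+\varepsilon)\mathrm{OPT}(\mathcal D,w)$. A change of units is a technology, so we may assume $w=\mathbf 1$.

By Lemma 3 there is a price vector $P>0$ that earns at least some $\pi_0$ under every tie-breaking rule, where $\mathrm{MU}(\mathcal D,\mathbf 1)<(\rho+\varepsilon)\pi_0$. Let $Y$ bound the $\ell_1$-norms of the bundles demanded at $P$. Choose a rational $\delta\in(0,1]$ so small that $\pi_1=\pi_0-2\delta Y$ satisfies
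$$\mathrm{MU}(\mathcal D,\mathbf 1)<(\rho+\varepsilon)\pi_1.\tag{4}$$
None of these choices depends on the lock.

The *locked market* $\mathcal D^{\mathcal L}$ has a raw good $0$, tag goods $1,\dots,n$, and the $\ell$ goods of the lock. Each costs the producer $1$ per unit. We write price vectors as $p=(p_0,p_1,\dots,p_n,q)$. A consumer obtains one unit of the original good $j$ from any one of the bundles
$$\mathbf e_0+\delta r\quad(r\in\mathcal R_0),\qquad\qquad\mathbf e_0+\delta\mathbf e_j+\delta r\quad(r\in\mathcal R_1).$$
This is a technology $(A,U)$, so $\mathcal D^{\mathcal L}\in\mathcal F$. Every activity uses one unit of good $0$, so (1) holds with the same constants as for $\mathcal D$.

**Lemma 9.**

*(a) If $q$ does not open $\mathcal L$, then $p$ earns at most $\mathrm{MU}(\mathcal D,\mathbf 1)$. Each consumer's set of demanded bundles is then the same as if the private activities were deleted.*

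*(b) If $\mathcal L$ has a key, then $\mathrm{OPT}(\mathcal D^{\mathcal L},\mathbf 1)\ge\pi_1$.*

*Proof.* The cheapest way to obtain a unit of the original good $j$ costs
$$\hat P_j=p_0+\delta\min\{\mathrm{pub}(q),\ p_j+\mathrm{priv}(q)\}.$$
Whenever $Uz\le x$ we have $\langle p,x\rangle\ge\langle\hat P,Az\rangle$. Since $p>0$, equality holds exactly when $x=Uz$ and $z$ uses only cheapest activities. So the demanded bundles are the vectors $Uz$ for which $z$ uses only cheapest activities and $y=Az$ is demanded by $v$ at $\hat P$. For such a bundle the consumer pays $\langle\hat P,y\rangle$, and the producer's cost lies between $\|y\|_1$ and $(1+2\delta)\|y\|_1$.

(a) Since $p_j>0$, every private activity costs strictly more than the cheapest public one. This proves the second claim. It also shows that $\hat P=t\mathbf 1$ with $t=p_0+\delta\,\mathrm{pub}(q)$. The profit is thus at most $\mathbb E\,(t-1)\|y\|_1\le\mathrm{MU}(\mathcal D,\mathbf 1)$.

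(b) Let $q^*$ be a key, and let $\theta=\min_jP_j/3$. Set $p_0=\theta$ and $q=\Lambda q^*+\theta\mathbf 1$, with $\Lambda$ so large that $\delta\,\mathrm{pub}(q)>\max_jP_j$. Then $\mathrm{priv}(q)\le\theta$, so the tag prices $p_j=(P_j-\theta)/\delta-\mathrm{priv}(q)$ are positive. They give $\hat P=P$, and the profit is at least $\pi_0-2\delta Y$. ∎

Together with (4), the lemma gives the following.

> (∗) If $\mathcal L$ has a key, then every price vector that earns more than $(\rho+\varepsilon)\mathrm{OPT}(\mathcal D^{\mathcal L},\mathbf 1)$ opens $\mathcal L$.

### 3.5 Two Locks

*Proof of Theorem 5, part 2.* For $S\subset[2m]$ of size $m$, define the lock $\mathcal L_S$ on $2m$ goods by
$$\mathcal R_0=\Big\{\frac{\mathbf 1_{S'}}{m(m+1)}:|S'|=m+1\Big\},\qquad\mathcal R_1=\Big\{\frac{\mathbf 1_S}m\Big\}.$$
The indicator of the complement of $S$ is a key.

We claim that each $q\ge0$ opens at most one of these locks. Let $q_{(m+1)}$ be its $(m+1)$-st smallest coordinate. Then $\mathrm{pub}(q)\le q_{(m+1)}/m$ and $\mathrm{priv}(q)\ge\max_{j\in S}q_j/m$. If $q$ opens $\mathcal L_S$, then $S\subseteq\{j:q_j<q_{(m+1)}\}$. That set has at most $m$ elements, so it equals $S$.

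Let consumers break ties by least Euclidean norm. Fix the algorithm's coins and the sequence of draws from $\mathcal D$. Run the algorithm on the market with no private activities. Its $T$ queries and its output open at most $T+1$ of the locks.

For every other $S$, Lemma 9(a) and induction on the rounds show that the run on $\mathcal D^{\mathcal L_S}$ is identical. By (∗), the output then earns at most $(\rho+\varepsilon)\mathrm{OPT}$. Averaging over a uniformly random $S$ completes the proof. ∎

*Proof of Theorem 5, part 3.* Given a 3-CNF formula on $m\ge3$ variables, create one lock good for each literal. The public recipes are $\mathbf 1_Q/m$ for the clauses $Q$, viewed as sets of literals. The private recipes are $\mathbf 1_F/m$ for the sets $F$ that contain exactly one literal of each variable.

The convex hull of the vectors $\mathbf 1_F$ is $\{f\ge0:f_l+f_{\neg l}=1\text{ for all literals }l\}$. The technology is therefore described by polynomially many linear inequalities.

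If the formula is satisfiable, the indicator of the true literals of a satisfying assignment is a key. Conversely, suppose $q$ opens the lock, and let $F$ contain a cheaper literal of each variable. Every clause costs strictly more than $F$, so no clause is contained in $F$. Making the literals of $F$ false therefore satisfies the formula.

By (∗), on a satisfiable formula any prices that earn more than $(\rho+\varepsilon)\mathrm{OPT}$ yield a satisfying assignment. ∎

## 4 Computing the Threshold

For $0<a\le b<1$, say that $v$ has *elasticity in $[a,b]$* if
$$s^av(x)\le v(sx)\le s^bv(x)\qquad\text{for all }x\text{ and all }s\ge1.$$
The case $a=b=k$ is homogeneity of degree $k$. Technologies preserve these inequalities, because the feasible set in Definition 4 scales with $x$.

If such a $v$ demands $x$ at $p$, then $s=1$ maximizes $v(sx)-s\langle p,x\rangle$. Letting $s\to1$ from above and from below gives
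$$a\,v(x)\le\langle p,x\rangle\le b\,v(x).\tag{5}$$

### 4.1 Homogeneous Consumers

For $I\subseteq(0,1)$, let $\mathcal H_I$ be the closed family of all priors over homogeneous valuations with degrees in $I$. Define
$$\phi_k(t)=\frac{k(t-1)}{1-k}\,(kt)^{-1/(1-k)}.$$

**Theorem 10.** *We have $\rho(\mathcal H_I)=\inf_\mu\sup_{t\ge1}\mathbb E_{k\sim\mu}\,\phi_k(t)$, where $\mu$ ranges over finitely supported distributions on $I$. In particular, $\rho(\mathcal H_{\{k\}})=1$.*

*Proof.* Let $v$ have degree $k$. By (5), no prices earn more from $v$ than $\Pi_v=\max_x\,kv(x)-\langle w,x\rangle$, and the prices $w/k$ earn exactly this.

If $v$ demands $x$ at $w/k$, then by homogeneity it demands $(kt)^{-1/(1-k)}x$ at $tw$. So the markup $t$ earns $\phi_k(t)\Pi_v$. Weighting each type by its probability times $\Pi_v$ shows that $\rho(\mathcal H_I)$ is at least the stated value.

Conversely, given $\mu$, let each degree $k$ have its own good and a valuation $s_kx_k^k$, scaled so that $\Pi_v=1$. Then $\mathrm{OPT}=1$ and $\mathrm{MU}=\sup_t\mathbb E_\mu\phi_k(t)$. ∎

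### 4.2 Homogeneity Is Necessary

**Theorem 11.** *Let $\mathcal V$ be a class of valuations closed under technologies, and let $\mathcal F$ consist of all priors over $\mathcal V$. Ratio $1$ is efficiently achievable on $\mathcal F$ if and only if there is a $k\in(0,1)$ such that every $v\in\mathcal V$ is homogeneous of degree $k$. Otherwise, some constant ratio below $1$ requires $\Omega(2^d/\sqrt d)$ observations and is NP-hard to achieve.*

*Proof.* By Theorems 5 and 10, it suffices to show that $\rho(\mathcal F)=1$ forces a common degree.

For a one-good valuation $h\in\mathcal V$, let $D_h(P)$ be its largest demand at price $P$. For $w>0$ define
$$F_{h,w}(t)=(t-1)\,w\,D_h(tw)\quad(t\ge1),\qquad\Pi_h(w)=\sup_{P>0}\,(P-w)D_h(P).$$
The function $F_{h,w}$ is non-negative and upper semicontinuous. It tends to $0$ as $t\to\infty$, because $PD_h(P)\le h(D_h(P))\to0$.

Its set of maximizers $M_{h,w}$ is therefore closed and nonempty, and its maximum is $\Pi_h(w)$. When $\Pi_h(w)>0$, the set $M_{h,w}$ is a compact subset of $(1,\infty)$. This happens for some pair $(h,w)$. Indeed, $\mathcal V$ contains the restriction $y\mapsto v(yx)$ of each of its members to each ray, and some such restriction is nonzero.

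Take any pairs $(h_1,w_1),\dots,(h_N,w_N)$. Consider the uniform prior on the valuations $x\mapsto h_i(x_i)$ over $N$ goods, with costs $w_i$. It lies in $\mathcal F$, and its optimum is $\frac1N\sum_i\Pi_{h_i}(w_i)$.

Since $\rho(\mathcal F)=1$, the maximum of $\sum_iF_{h_i,w_i}$ equals the sum of the maxima. This maximum is attained, so the sets $M_{h_i,w_i}$ have a common point. By compactness, a single $t>1$ lies in every $M_{h,w}$.

Fix a nonzero $h$. The function $\Pi_h$ is convex, and $-D_h(tw)$ is a subgradient of it at $w$. Hence
$$\Pi_h'(w)=-\frac{\Pi_h(w)}{(t-1)w}\quad\text{for almost every }w.$$
Since $\Pi_h$ is locally Lipschitz, it is a positive multiple of $w^{-1/(t-1)}$. Thus $D_h(P)=\Theta P^{-t/(t-1)}$ for some $\Theta>0$.

It follows that $(\Theta/y)^{1-1/t}$ is a supergradient of $h$ at every $y>0$. Integrating from $h(0)=0$ gives $h(y)=h(1)y^{1/t}$. Applying this to the restrictions of $v\in\mathcal V$ to rays shows that $v$ is homogeneous of degree $1/t$. ∎

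### 4.3 Consumers of Bounded Elasticity

**Theorem 12.** *Let $\mathcal F$ consist either of all priors over valuations with elasticity in $[a,b]$, or only of those with a single consumer type. In both cases $\rho(\mathcal F)=1/\Gamma$, where*
$$\Gamma=\frac ba+b\ln\frac{b(1-a)}{a(1-b)}.$$

*Proof.* We first show that $\mathrm{OPT}\le\Gamma\cdot\mathrm{MU}$ for every such prior. Let
$$W(t)=\mathbb E\max_x\,[v(x)-t\langle w,x\rangle],\qquad y(t)=\mathbb E\langle w,x_v(tw)\rangle.$$
Then $W$ is convex with subgradient $-y(t)$, and $y(t)\le\mathrm{MU}/(t-1)$ for $t>1$.

The upper bound in (5) gives $\mathrm{OPT}\le bW(1/b)$. The lower bound gives $W(1/a)\le(a^{-2}-a^{-1})\,y(1/a)\le\mathrm{MU}/a$. Therefore
$$\mathrm{OPT}\le b\Big(W(1/a)+\int_{1/b}^{1/a}\frac{\mathrm{MU}}{t-1}\,dt\Big)\le\Gamma\cdot\mathrm{MU}.$$

We now give one consumer for whom this is tight. Put $y_0=a/(1-a)$ and $y_1=b/(1-b)$, and define
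$$h(y)=\begin{cases}\frac{1+y_0}{a}\,(y/y_0)^a&y\le y_0,\\[2pt] \frac{1+y_0}{a}+y-y_0+\ln(y/y_0)&y_0\le y\le y_1,\\[2pt] h(y_1)\,(y/y_1)^a&y\ge y_1.\end{cases}$$
On the middle piece $h'(y)=1+1/y\in[1/b,1/a]$. Since $ah(y_0)=1+y_0$, this gives $ah(y)\le1+y=yh'(y)\le bh(y)$ there. So $h$ has elasticity in $[a,b]$. Its derivative does not jump up at $y_0$ or at $y_1$, so it is concave.

The quantity $yh'(y)-y$ equals $1$ on the middle piece. On the outer pieces it equals $ah(y)-y$, which rises to $1$ on the first and falls from a value of at most $1$ on the last. So it never exceeds $1$.

Take two goods of unit cost, let $\Theta=h(y_1)/y_1^b$, and define
$$v(x_1,x_2)=\min\{h(x_1+x_2),\ h(x_1)+\Theta x_2^b\}.$$
Sums and minima preserve concavity and the elasticity bounds. At prices $(t,t)$ the bundle $(y,0)$ is demanded, where $y$ maximizes $h(y)-ty$. Since $t$ is at most the left derivative of $h$ at $y$, we get $\mathrm{MU}\le1$.

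Now set $p_2=bh(y_1)/y_1$ and let $p_1\to\infty$. Demands stay bounded and $x_1\to0$, so every limit point maximizes $v(0,x_2)-p_2x_2$. We have $v(0,x_2)\le\Theta x_2^b$, with equality at $y_1$, and $y_1$ is the unique maximizer of $\Theta x_2^b-p_2x_2$. Hence $x_2\to y_1$, and
$$\mathrm{OPT}\ge(p_2-1)y_1=bh(y_1)-y_1=\Gamma.\qquad∎$$

## 5 Smooth Valuations, Per-Consumer Costs and Bounded Bundles

In [RUW16], bundles lie in a bounded set $C$, valuations are differentiable and strongly concave, and a convex cost is paid on each purchase. The Bayesian profit in that model is $\mathbb E[\langle p,x_v(p)\rangle-c(x_v(p))]$. This section uses that objective. The hard instances are built from markets with one good.

A *one-good market* has types $i=1,\dots,K$ with probabilities $\mu_i>0$ and valuations $h_i(y)=s_iy^{k_i}$, where $s_i>0$ and $0<k_i<1$. It also has a cap $H\in[1,\infty]$ and a convex increasing cost $\kappa$ with $\kappa(0)=0$.

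Let $D_i(P)$ maximize $h_i(y)-Py$ over $0\le y\le H$, and let $f_i(P)=PD_i(P)-\kappa(D_i(P))$. The optimal uniform and personalized profits are
$$\mathrm{Uni}=\sup_{P>0}\sum_i\mu_if_i(P),\qquad\mathrm{Per}=\sum_i\mu_i\sup_{P>0}f_i(P).$$
Fix such a market and an $\varepsilon>0$ with $\mathrm{Uni}+2\varepsilon<\mathrm{Per}$.

**Theorem 13.** *Suppose $H<\infty$. For $d=2m+K+1$ there is a set of $K$-type markets with $C=[0,H]^d$ and $c(x)=\kappa(\|x\|_1)$ such that the following hold.*

1. *The valuation of type $i$ is non-decreasing, homogeneous of degree $k_i$, and differentiable on the positive orthant. On $C$ it is $\Omega(1/d)$-strongly concave, and Hölder continuous with exponent $k_i$ and constant $\mathrm{poly}(d)$.*
2. *Each market has optimal profit at least $\mathrm{Per}-\varepsilon$.*
3. *Every algorithm that makes $T$ observations has, on one of these markets, probability at most $K(T+1)/\binom{2m}m$ of outputting prices that earn more than $\mathrm{Uni}+\varepsilon$.*

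**Theorem 14.** *Suppose $H=\infty$, and let $c(x)=\kappa(\|x\|_1)$. Given an explicit prior over CES valuations with degrees in $\{k_1,\dots,k_K\}$ and optimal profit at least $\mathrm{Per}-\varepsilon$, it is NP-hard to find prices that earn more than $\mathrm{Uni}+\varepsilon$.*

The proofs are in Appendices A and B.

By Theorems 5 and 10, the Bayesian problem is tractable when the cost is linear, bundles are unbounded, and the degree is common to all consumers. Dropping any one of these three conditions makes it intractable.

**Corollary 15.** *With every consumer satisfying the assumptions of [RUW16], each of the following tasks requires $\Omega(2^d/\sqrt d)$ observations.*

*(a) Earning any constant fraction of the optimum with two types of degree $1/2$ and cost $\|x\|_1^2$, for any sufficiently large constant cap.*

*(b) Earning any constant fraction of the optimum with all types of degree $1/2$, cost $\|x\|_1$, and $C=[0,1]^d$.*

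*(c) Beating $\rho(\mathcal H_I)$ by a constant with degrees in $I$ and cost $\|x\|_1$, for any sufficiently large constant cap.*

*For explicit CES priors with no cap, the ratios in (a) and (c) are NP-hard to achieve, with the same degrees and costs and polynomially many types.*

*Proof.* By Theorems 13 and 14, it suffices to bound $\mathrm{Uni}/\mathrm{Per}$ in suitable one-good markets.

(a) Let $\kappa(y)=y^2$ and $h(y)=2s\sqrt y$. Here $s=\mu^{-1/2}$ with probability $\mu\le1/2$, and $s=1$ otherwise. Let $H\ge(2/\mu)^{2/3}$.

If the cap binds for some type, the profit is at most $2\sqrt H-\mu H^2\le0$. Otherwise it is
$$\frac{\mathbb Es^2}{P}-\frac{\mathbb Es^4}{P^4}\le\frac2P-\frac1{\mu P^4}\le2(2\mu)^{1/3}.$$
Charging the common type $P=2$ shows that $\mathrm{Per}\ge7/32$. Now let $\mu\to0$.

(b) Let $H=1$, $\kappa(y)=y$, $h_i(y)=2^{i+1}\sqrt y$ and $\mu_i=2^{-i}/Z$, where $Z$ normalizes. Type $i$ pays $\min\{P,4^i/P\}$, so
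$$\mathrm{Uni}\le\frac1Z\sup_P\sum_i\min\{P/2^i,\ 2^i/P\}\le\frac4Z.$$
Since $f_i(2^i)=2^i-1$, we have $\mathrm{Per}\ge(K-1)/Z$. Now let $K\to\infty$.

(c) Let $\kappa(y)=y$, and take a near-optimal $\mu$ in Theorem 10. Scale each type so that its best uncapped profit is $1$, and let $H$ exceed all uncapped demands at price $1$. Then $f_i=\phi_{k_i}$ on $[1,\infty)$, and $f_i\le0$ below $1$. So $\mathrm{Per}=1$ and $\mathrm{Uni}=\sup_t\mathbb E_\mu\phi_k(t)$. ∎

## 6 Conclusion

For every closed family of priors, the best guarantee available to an efficient producer is that of a uniform markup. Neither subexponentially many observations nor, unless P = NP, full knowledge of the prior improves it. Among closed classes of valuations, the homogeneity assumed in [RUW16] is exactly what the Bayesian problem requires, provided all consumers share the degree.

Better guarantees must therefore use structure that technologies destroy. The most natural case to settle next is that of unit-demand consumers with arbitrarily correlated values. Our locks use complementary goods, so they do not determine how many observations are needed there.

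## References

- [AD15] S. Agrawal, N. Devanur. Fast algorithms for online stochastic convex programming. SODA 2015.
- [ASZ26] R. Ai, D. Simchi-Levi, H. Zhong. Minimax-optimal online contract design with unrestricted bounded contracts. arXiv:2609.20353.
- [AV18] M. Armstrong, J. Vickers. Multiproduct pricing made simple. *J. Political Economy*, 2018.
- [BBM08] M.-F. Balcan, A. Blum, Y. Mansour. Item pricing for revenue maximization. EC 2008.
- [BCW22] D. Bergemann, F. Castro, G. Weintraub. Third-degree price discrimination versus uniform pricing. *Games and Economic Behavior*, 2022.
- [CLN13] P. Chalermsook, B. Laekhanukit, D. Nanongkai. Independent set, induced matching, and pricing: connections and tight (subexponential time) approximation hardnesses. FOCS 2013.
- [FGRW12] V. Feldman, V. Guruswami, P. Raghavendra, Y. Wu. Agnostic learning of monomials by halfspaces is hard. *SIAM J. Computing*, 2012. arXiv:1012.0729.
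- [GB21] G. Gallego, G. Berbeglia. Bounds and heuristics for multi-product personalized pricing. arXiv:2102.03038.
- [ILMST17] N. Immorlica, B. Lucier, J. Mao, V. Syrgkanis, C. Tzamos. Combinatorial assortment optimization. arXiv:1711.02601.
- [JMT18] Z. Ji, R. Mehta, M. Telgarsky. Social welfare and profit maximization from revealed preferences. WINE 2018. arXiv:1711.02211.
- [KL03] R. Kleinberg, T. Leighton. The value of knowing a demand curve. FOCS 2003.
- [Lan66] K. Lancaster. A new approach to consumer theory. *J. Political Economy*, 1966.
- [MS06] D. Malueg, C. Snyder. Bounding the relative profitability of price discrimination. *Int. J. Industrial Organization*, 2006.
- [Rag08] P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? STOC 2008.
- [RSUW17] A. Roth, A. Slivkins, J. Ullman, Z. S. Wu. Multidimensional dynamic pricing for welfare maximization. EC 2017. arXiv:1607.05397.
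- [RUW16] A. Roth, J. Ullman, Z. S. Wu. Watch and learn: optimizing from revealed preferences feedback. STOC 2016.
- [Von13] J. Vondrák. Symmetry and approximability of submodular maximization problems. *SIAM J. Computing*, 2013.
- [ZBYWJJ23] B. Zhu, S. Bates, Z. Yang, Y. Wang, J. Jiao, M. Jordan. The sample complexity of online contract design. EC 2023.
- [Zin03] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML 2003.

## Appendix A: Proof of Theorem 13

The goods are a raw good $0$, one tag good for each type, and the $2m$ goods of the lock $\mathcal L_S$. Zero prices are allowed here. The constants $\delta,\xi\in(0,1]$ will depend only on $\varepsilon$ and the one-good market.

Fix a type $i$, and write $h,k,s$ for $h_i,k_i,s_i$. Its public activities are the bundles $\mathbf e_0+\delta r$ with $r\in\mathcal R_0$. Its private activity is $\mathbf e_0+\delta\mathbf e_i+\delta\mathbf 1_S/m$.

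Let $g_S(x)$ be the largest total level of activities that can be run from $x$. Let $g_\emptyset(x)$ be the same quantity with public activities only. For each $S$, including $S=\emptyset$, define
$$R(x)=\frac{\xi}{2dH}\sum_jx_j^k,\qquad v_S(x)=\max_{\substack{x'+x''=x\\x',x''\ge0}}\ h(g_S(x'))+R(x')+R(x'').$$
On $C$ we have $h\circ g_S\le v_S\le h\circ g_S+\xi$.

### A.1 Regularity

The function $g_S$ is concave, non-decreasing and homogeneous of degree $1$. So $v_S$ is concave, non-decreasing and homogeneous of degree $k$.

Both $R$ and $h\circ g_S+R$ are $\sigma$-strongly concave on $C$, with $\sigma=\frac{\xi}{2dH}k(1-k)H^{k-2}$. Taking convex combinations of optimal splits, and using $\|u\|_2^2+\|u'\|_2^2\ge\|u+u'\|_2^2/2$, shows that $v_S$ is $\sigma/2$-strongly concave on $C$.

Let $x>0$ have optimal split $(x',x'')$, and let $\psi$ be any supergradient of $v_S$ at $x$. Varying one part of the split at a time shows that $\psi$ is a supergradient of $h\circ g_S+R$ at $x'$ and of $R$ at $x''$. Both functions have infinite slope in any zero coordinate. Hence
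$$x',x''>0\quad\text{and}\quad\psi=\nabla R(x'').\tag{6}$$
The supergradient is unique, so $v_S$ is differentiable at $x$.

Every positive entry of an activity is at least $1/L$, where $L=m(m+1)/\delta$. So $g_S(x+u)\le g_S(x)+L\|u\|_1$ for $u\ge0$. If $(x',x'')$ is a split of $x+u$, then $(x'-u)_++(x''-u)_+\le x$. Therefore
$$v_S(x+u)-v_S(x)\le(sL^k+\xi)\|u\|_1^k.$$
With monotonicity, this gives Hölder continuity and proves part 1.

### A.2 Profits

At prices $p\ge0$, let $P$ be the price of the type's cheapest activity. Let $x$ be its demand in $C$, and let $y=g_S(x)\le H$. Let $\omega$ be the $\ell_1$-norm of the part of $x$ left unused in producing $y$. Put $u^*=\max_{0\le y'\le H}h(y')-Py'$.

Any $y'\le H$ units of the cheapest activity fit in $C$, so $u^*\le h(y)+\xi-\langle p,x\rangle$. Hence
$$h(y)-u^*\le Py\le Py+\omega\min_jp_j\le\langle p,x\rangle\le h(y)-u^*+\xi.\tag{7}$$
In particular, $y$ maximizes $h(y)-Py$ to within $\xi$. Since $h$ is strongly concave on $[0,H]$, we get $|y-D_i(P)|=O(\sqrt\xi)$, uniformly in $p$ and $d$. We also have
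$$y\le\|x\|_1\le(1+2\delta)y+\omega,\qquad f_i(P)=h(D_i(P))-u^*-\kappa(D_i(P)),$$
where $f_i$ is extended continuously to $P=0$.

Choose $P_i>0$ within $\varepsilon/2$ of maximizing $f_i$, and let $\theta=\min_iP_i/3$. By (7) and the uniform continuity of $h$ and $\kappa$ on bounded intervals, we can fix $\delta$ and $\xi$ so that for every type:

- the profit from the type is always at most $f_i(P)+\varepsilon$;
- if $p\ge\theta\mathbf 1$, so that $\omega\le\xi/\theta$, the profit is at least $f_i(P)-\varepsilon/2$.

For $S\ne\emptyset$, price good $0$ and the goods of $S$ at $\theta$. Price tag $i$ at $(P_i-\theta)/\delta-\theta\ge\theta$, and price the remaining lock goods very high. The cheapest activity of type $i$ then costs $P_i$, which proves part 2.

In the market with $S=\emptyset$, all types face the same $P$. So there every price vector earns at most $\mathrm{Uni}+\varepsilon$.

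### A.3 Purchases Do Not Reveal the Secret

Fix $p$ and a type, and let $x$ be the demand of $v_\emptyset$. We show that $x$ is also the demand of $v_S$ for all but at most one $S$.

The infinite slope of $R$ at zero gives $x>0$. Take $\psi=\nabla v_\emptyset(x)$ and an optimal split $(x',x'')$. By (6), the vector $\tilde p=\psi-\nabla R(x')$ is a supergradient of $h\circ g_\emptyset$ at $x'$. It is non-negative and does not depend on $S$. Its lock coordinates open at most one $\mathcal L_S$, so let $S$ be any other set.

At the prices $\tilde p$, some public activity is cheapest. Given $u\ge0$, let $u_0$ consist of $g_S(u)$ units of that activity. Then $g_\emptyset(u_0)\ge g_S(u)$ and $\langle\tilde p,u_0\rangle\le\langle\tilde p,u\rangle$. So
$$h(g_S(u))\le h(g_\emptyset(u_0))\le h(g_\emptyset(x'))+\langle\tilde p,u-x'\rangle.$$
Adding the tangent inequalities for $R$ at $x'$ and $x''$ gives
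$$v_S(u)\le v_\emptyset(x)+\langle\psi,u-x\rangle\qquad\text{for all }u\ge0.$$
The optimality of $x$ gives $\langle\psi-p,u-x\rangle\le0$ for $u\in C$. Since $v_S(x)\ge v_\emptyset(x)$, the bundle $x$ maximizes $v_S-\langle p,\cdot\rangle$ over $C$. By strong concavity it is the only maximizer.

Thus each price vector distinguishes at most $K$ of the markets from the market with $S=\emptyset$. The simulation in the proof of Theorem 5, part 2, now gives part 3. ∎

## Appendix B: Proof of Theorem 14

### B.1 CES Demand

For a positive probability vector $\omega$ and $\sigma>1$, let
$$g_\omega(x)=\Big(\sum_j\omega_j^{1/\sigma}x_j^{1-1/\sigma}\Big)^{\sigma/(\sigma-1)},\qquad E_\omega(p)=\Big(\sum_j\omega_jp_j^{1-\sigma}\Big)^{1/(1-\sigma)}.$$
Then $h_i\circ g_\omega$ is a CES valuation of degree $k_i$. By the standard CES formulas, a unit of $g_\omega$ costs $E=E_\omega(p)$. The consumer buys $D_i(E)$ such units, and her spending on good $j$ is proportional to $\omega_jp_j^{1-\sigma}$.

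Since $E_\omega(\mathbf 1)=1$, we have $\|x\|_1\ge g_\omega(x)$. The profit from this consumer is therefore at most $f_i(E)$.

With $y=D_i(P)$ we have $f_i(P)=k_ih_i(y)-\kappa(y)$, which is concave in $y$. So the superlevel sets of $f_i$ are intervals, and $f_i$ has a positive maximum at some $P_i$. Order the types so that $P_1\ge\dots\ge P_K$.

### B.2 The Reduction

Take an instance of Theorem 2 with a small constant $\tau\le1/6$, padded so that $n$ is large. We may assume that both labels have frequency within $\tau$ of $1/2$, since otherwise a constant halfspace solves the instance. Let $\nu_+$ and $\nu_-$ be the distributions of the positive and the negative examples.

Create one special good and blocks $l=2,\dots,K$, each with one good for each of the $2n$ literals. Thus $d=1+2n(K-1)$. Set $\sigma=d$.

A consumer is generated as follows. Draw $i\sim\mu$. Then draw independent examples $z^2,\dots,z^K$, with $z^l\sim\nu_-$ for $l\le i$ and $z^l\sim\nu_+$ for $l>i$. She *likes* the special good and, in each block $l$, the literals that are false under $z^l$.

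Her valuation is $h_i\circ g_\omega$, where $\omega_j=1/Z$ on liked goods and $\omega_j=2^{-d^2}/Z$ on the others. The normalizer $Z\in[1,d]$ is the same for all consumers. Since $K$ is constant, this prior has polynomial size.

### B.3 A Good Conjunction Gives High Profit

In block $l$, price the literals of the conjunction at $P_l$. Price every other good at $P_1$.

With probability at least $1-3K\tau$, the conjunction classifies all of the consumer's examples correctly. In that event she likes a literal of the conjunction in exactly the blocks $l\le i$. Her cheapest liked good then costs $P_i$.

The liked goods contribute between $P_i^{1-\sigma}/d$ and $P_i^{1-\sigma}$ to $E^{1-\sigma}$. The other goods contribute at most $d\,2^{-d^2}P_K^{1-\sigma}=o(P_i^{1-\sigma}/d)$. So $E\to P_i$ as $d\to\infty$, and a $1-o(1)$ share of her spending goes to goods priced at $P_i$ or more.

All prices are at least $P_K$, so $\|x\|_1\le(1+o(1))D_i(P_i)$. The profit from her is thus at least $f_i(P_i)-o(1)$.

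Because all prices lie in $[P_K,P_1]$, the profit from any other consumer is bounded below by a constant. For small $\tau$ and large $n$, the expected profit is at least $\mathrm{Per}-\varepsilon$.

### B.4 High Profit Gives a Good Halfspace

Suppose $p$ earns more than $\mathrm{Uni}+\varepsilon$. Let $W=\mathrm{Per}/\min_i\mu_i$ and $\tilde f_i=\max\{f_i,-W\}$, so that $|\tilde f_i|\le W$. For every $P$ we still have $\sum_i\mu_i\tilde f_i(P)\le\mathrm{Uni}$, because the sum is non-positive whenever a truncation is active.

Let $E_i$ denote the random variable $E_\omega(p)$ conditioned on $i$. Then
$$\sum_i\mu_i\,\mathbb E\tilde f_i(E_i)>\mathrm{Uni}+\varepsilon\ge\sum_i\mu_i\,\mathbb E\tilde f_i(E_1)+\varepsilon.$$
Write $\mathrm{dist}$ for the supremum distance between distribution functions. The superlevel sets of $\tilde f_i$ are intervals, so
$$|\mathbb E\tilde f_i(E_i)-\mathbb E\tilde f_i(E_1)|\le4W\,\mathrm{dist}(E_i,E_1).$$
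By the triangle inequality, some $l$ has $\mathrm{dist}(E_l,E_{l-1})>\varepsilon'$, where $\varepsilon'=\varepsilon/(4WK)$.

The cases $i=l$ and $i=l-1$ differ only in the law of $z^l$. Moreover, $E_\omega(p)^{1-\sigma}$ is a fixed positive multiple of
$$A_l(z^l)=\sum_{j\text{ in block }l,\ j\text{ false under }z^l}p_j^{1-\sigma}$$
plus a term independent of $z^l$. Conditioning on that term gives a threshold $\vartheta$ with
$$\big|\nu_+(A_l\ge\vartheta)-\nu_-(A_l\ge\vartheta)\big|>\varepsilon'.$$
The function $A_l$ is affine. So the halfspace $\{A_l\ge\vartheta\}$ or its complement agrees with at least a $1/2+\varepsilon'/2-\tau$ fraction of the examples. For $\tau\le\varepsilon'/4$ this is at least $1/2+\tau$.

We can find this halfspace in polynomial time by trying every block and every threshold value taken on an example. Theorem 2 completes the proof. ∎
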